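\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\defterm}[1]{\emph{#1}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\KK}{K_5\cdot K_5}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Global rigidity on the ellipsoid}
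\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bar-joint framework whose joints lie on a surface is globally rigid if
its bar lengths determine it up to congruence. Jackson, McCourt and Nixon
showed that a generic globally rigid framework on an ellipsoid, with at
least seven joints, is connected and redundantly rigid. They left open
whether these conditions suffice.

We prove that they suffice for every graph but one. The exception consists
of two copies of $K_5$ with a common vertex, and none of its generic
frameworks is globally rigid. The resulting criterion is combinatorial and
can be tested in polynomial time. Our main tool is the \emph{space of
stereo pairs} of a graph, which we cut into cellules resembling those of the
photo space of Develin, Martin and Reiner.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: a short tour of rigidity on surfaces}

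\emph{Rigidity theory on surfaces} studies frameworks in $\Rr^3$ whose
joints slide on a fixed surface and whose bars are chords of that surface.
Such a framework $(G,p)$ consists of a finite simple graph $G=(V,E)$ and a
point $p_v$ of the surface for each $v\in V$. A second configuration $q$
on the surface is \defterm{equivalent} to $p$ if
\begin{equation}\label{equiv}
|p_u-p_v|=|q_u-q_v|
\end{equation}
for all $uv\in E$, and \defterm{congruent} to $p$ if \eqref{equiv} holds
for all $u,v\in V$. For generic $p$, one would like to read off from $G$
the answers to two questions:
\begin{enumerate}
\item[(I.)] Is every equivalent configuration \emph{near} $p$ congruent
to $p$?
\item[(II.)] Is \emph{every} equivalent configuration congruent to $p$?
\end{enumerate}
These are the questions of \defterm{rigidity} and \defterm{global
rigidity}. A framework is \defterm{redundantly rigid} if it stays rigid
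when any one edge is deleted.

The theory is organized by the dimension $k$ of the group of isometries of
$\Rr^3$ that preserve the surface. Leaving aside very small graphs, it
runs as follows.
\begin{enumerate}
\item[$\bullet$] In the plane ($k=3$), Laman's theorem \cite{Laman}
answers (I). Global rigidity is equivalent to $3$-connectivity together
with redundant rigidity, by work of Hendrickson \cite{Hendrickson},
Connelly \cite{Connelly}, and Jackson and Jord\'an \cite{JJ}.
\item[$\bullet$] On the circular cylinder ($k=2$), Nixon, Owen and Power
\cite{NOP1} answered (I). Jackson and Nixon \cite{JN2} showed that global
rigidity is equivalent to $2$-connectivity together with redundant
rigidity.
\item[$\bullet$] For $k=1$, question (I) is answered in \cite{NOP2}. For
the circular cone, an answer to (II) is proposed in
\cite[Conjecture~9.1]{JMN}.
\item[$\bullet$] The standard example with $k=0$ is an ellipsoid with
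three distinct axes. Jackson, McCourt and Nixon \cite{JMN} proved that
connectivity and redundant rigidity are necessary for global rigidity
there; see also \cite{JN1}. In \cite[\S9]{JMN} they remark that they know
of no graph for which these conditions fail to be sufficient, and that
they cannot characterize even rigidity on the ellipsoid.
\end{enumerate}
The expected answer to (I) on the ellipsoid is recorded in
\cite[\S7]{DGN}. It matches a theorem of Jackson, Nixon and Tanigawa
\cite{JNT} on joints confined to generic planes, but there the planes are
chosen independently of the joints.

One reason the ellipsoid is harder can be seen from the edge count. For
$k\ge2$, every minimal dependent graph has a vertex of degree~$3$, which
is a starting point for induction. For $k=0$ such a graph can have
$2|V|+1$ edges and no vertex of degree less than~$4$.

\section{Main definitions: stereo pairs}

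Our aim is to answer question (II) on the ellipsoid. Fix real numbers
$0<s_1<s_2<s_3$, put $S=\diag(s_1,s_2,s_3)$, and let
$$
\EE=\{x\in\Rr^3 : x^TSx=1\}.
$$
The isometries of $\Rr^3$ preserving $\EE$ form the group
$\Gamma=\{\diag(\pm1,\pm1,\pm1)\}$. Let $\Kk=\Qq(s_1,s_2,s_3)$, and write
$\td$ for transcendence degree over $\Kk$. With $n=|V|$, a configuration
$p\in\EE^V$ is \defterm{generic} if $\td\Kk(p)=2n$.

The \defterm{rigidity matrix} of $G$ is the differential, at a generic
point, of the map $\EE^V\to\Rr^E$ listing the squared edge lengths. It has
one row per edge and two columns per vertex. We apply the words
\defterm{independent}, \defterm{rank} and \defterm{circuit} to edge sets
through their rows. We call $G$ \defterm{rigid} if it has rank $2n$; for
$n\ge6$ this agrees with (I), by \cite{NOP1}. A graph is \defterm{sparse}
if every set of $j$ vertices spans at most $2j$ edges. Finally, $\KK$
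denotes the union of two copies of $K_5$ with exactly one common vertex.

\begin{thm}\label{main}
Let $(G,p)$ be a generic framework on $\EE$ with $n\ge7$ vertices. Then
the following are equivalent:
\begin{enumerate}
\item[(i)] $(G,p)$ is globally rigid.
\item[(ii)] $G$ is connected and redundantly rigid, and $G\ne\KK$.
\item[(iii)] $G$ is connected, $G\ne\KK$, and for each edge $e$ the graph
$G-e$ has a sparse subgraph with $2n$ edges and no $K_5$.
\end{enumerate}
\end{thm}

The graph $\KK$ is connected and redundantly rigid
(Proposition~\ref{exception}). So the conditions of \cite{JMN} are not
sufficient, and they fail exactly once.

Our setup resembles that of Develin, Martin and Reiner \cite{DMR}, who treat
neither surfaces nor global rigidity. They collect the linear images of a
represented matroid, with marking subspaces, into a \emph{photo space}.
They cut this space into \emph{cellules} according to the set of elements
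that a photo annihilates, and describe each cellule by contracting that
set. Laman-type conditions then emerge from a comparison of dimensions. We
borrow the term cellule, and work with two pictures of a graph in place of one. The
annihilated elements are analogous to the vertices at which the two pictures agree
up to symmetry, and contraction to pinning.

\begin{defn}[\textbf{stereo pair, tame and wild vertices, cellule}]
A \defterm{stereo pair} of $G$ is a pair $(p,q)\in\EE^V\times\EE^V$ of
equivalent configurations. It is \defterm{generic} if each of $p$ and $q$
is generic. A vertex $v$ is \defterm{tame} if $q_v\in\Gamma p_v$, and
\defterm{wild} otherwise. The stereo pairs with a given set of tame
vertices form a \defterm{cellule}.
\end{defn}

\begin{defn}[\textbf{agreement graph, circuit of a pair}]
The \defterm{agreement graph} $H=H(p,q)$ consists of all pairs $uv$ that
satisfy \eqref{equiv}. Suppose that $(p,q)$ is generic. In the rigidity
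matrix of $H$, keep only the columns of the wild vertices and the rows of
the edges that meet a wild vertex. A minimal dependent set of these rows
is a \defterm{circuit of the pair}. Its wild vertices are called
\defterm{free}, and its tame vertices are called \defterm{pins}.
\end{defn}

Everything rests on the following description of the cellules that contain
a generic pair.

\begin{thm}[The Cellule Theorem]\label{cellule}
Every circuit of a generic stereo pair $(p,q)$ has no pins and has five or
six vertices. Moreover, $p$ and $q$ are congruent on these vertices.
\end{thm}

The proof has three steps.
\begin{enumerate}
\item[$\bullet$] A free vertex has degree at least $4$. A free vertex of
degree $4$ can be moved along an arc, in both pictures at once, while all
other vertices stay still (Section~\ref{sec-tame}).
\item[$\bullet$] Such an arc must belong to a family of dimension at least
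five. Families this large arise only from isometries of $\Rr^3$
(Section~\ref{sec-arcs}).
\item[$\bullet$] A count shows that only one isometry can occur in a
circuit (Section~\ref{sec-cellule}).
\end{enumerate}
The Cellule Theorem also yields the description of rigidity that is needed
to pass from (ii) to (iii) in Theorem~\ref{main}
(Corollary~\ref{independence}).

Several other ingredients have earlier sources. That equivalent generic
frameworks share their stresses is the idea behind Connelly's theorem
\cite{Connelly}. The special role of vertices of degree~$3$ in the plane
appears in \cite{JJS}. The link between complete bipartite frameworks and
quadrics goes back to Ivory's theorem on confocal quadrics and to Bolker
and Roth \cite{BR}. Parity arguments like those of
Section~\ref{sec-examples} are used in \cite{Hendrickson,GHT}.

\section{Tame vertices and bodies}\label{sec-tame}

This section contains the first step of the proof and a counting principle
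that follows from it. We use three standard facts; see \cite{BCR} for the
first two. A point of a semialgebraic set $Z$ defined over a field
$\Ll\subseteq\Rr$ has transcendence degree at most $\dim Z$ over $\Ll$.
The critical values of a polynomial map $\EE^V\to\Rr^m$ defined over $\Kk$
form a semialgebraic set over $\Kk$ of dimension less than $m$. At a
generic point, the transcendence degree of the value of such a map equals
the rank of its differential.

\subsection{Two lemmas about points}

\begin{lem}\label{count}
Let $p\in\EE^V$ be generic.
\begin{enumerate}
\item[(i)] Let $\Kk\subseteq\Ll\subseteq\Rr$. Suppose that $p_v$ lies in a
semialgebraic set of dimension at most $1$, defined over $\Ll$, for each
$v\in U\subseteq V$. Then $|U|\le\td\Ll$.
\item[(ii)] An isometry $g\notin\Gamma$ of $\Rr^3$ maps at most six of the
points $p_v$ into $\EE$.
\end{enumerate}
\end{lem}

\begin{proof}
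For (i), note that $2|U|=\td\Kk(p|_U)\le\td\Ll+|U|$. For (ii), apply (i)
to $\EE\cap g^{-1}\EE$, using $\td\Kk(g)\le6$.
\end{proof}

We call two points $(x,y)$ and $(x',y')$ of $\EE\times\EE$
\defterm{compatible} if $|x-x'|=|y-y'|$. Given a pair $(p,q)$, we write
$X_v=(p_v,q_v)$.

\begin{lem}\label{three}
Let $a_1,a_2,a_3\in\EE$ be distinct, let $b_1,b_2,b_3\in\EE$ be distinct,
and suppose that $b_1$ lies on no coordinate plane. Let $Z$ be the set of
points of $\EE\times\EE$ compatible with all three points $(a_i,b_i)$.
Then either $\dim Z\le1$, or some $\iota\in\Gamma$ satisfies
$b_i=\iota a_i$ for $i=1,2,3$.
\end{lem}

\begin{proof}
No three points of $\EE$ are collinear. Define
$\delta_a:\Cc^3\to\Cc^3$ by
$$
\delta_a(x)=\big((x-a_i)\cdot(x-a_i)\big)_{i=1,2,3}.
$$
Its fibers are the orbits of the reflection $\sigma_a$ in the plane of the
$a_i$. Define $\delta_b$ and $\sigma_b$ similarly, and let $\EE_\Cc$ be the
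complex quadric with the same equation as $\EE$.

Suppose that $\dim Z=2$. The projection of $Z$ to the first factor has
finite fibers, so its image contains an open subset of $\EE$. Hence
$\delta_a(\EE_\Cc)$ lies in the Zariski closure $D$ of
$\delta_b(\EE_\Cc)$, an irreducible surface. The hypothesis on $b_1$ gives
$\sigma_b\notin\Gamma$. Therefore every point of $D$ outside a proper
subvariety has exactly one $\delta_b$-preimage in $\EE_\Cc$. If the point
is real, then this preimage is fixed by conjugation and so is real too.

It follows that $\delta_a(x)\in\delta_b(\EE)$ for a dense set of
$x\in\EE$. By compactness, the same holds for all $x\in\EE$. When $x=a_i$,
the real point $y$ with $\delta_b(y)=\delta_a(x)$ must be $b_i$. Thus the
triangles $a_1a_2a_3$ and $b_1b_2b_3$ are congruent.

Exactly two isometries of $\Rr^3$ take each $a_i$ to $b_i$, and $Z$ lies
in the union of their graphs. One of them therefore maps a two-dimensional
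subset of $\EE$ into $\EE$, and so belongs to $\Gamma$.
\end{proof}

\subsection{The local structure of a cellule}

Let $C$ be a circuit of a generic pair $(p,q)$, with $m$ edges and with
free vertex set $U$. We discard all vertices not in $C$. Let $\YY$ be the
set of stereo pairs of $C$ that agree with $(p,q)$ at the pins. Let $J$ be
the Jacobian matrix of the $m$ functions
$$
|p_u-p_v|^2-|q_u-q_v|^2\qquad(uv\in C)
$$
on $(\EE\times\EE)^U$. For $u\in U$, let $J_u$ be the submatrix formed by
the four columns of $u$ and the rows of the edges at $u$.

\begin{lem}\label{smooth}
Near $(p,q)$, the set $\YY$ is an analytic manifold with tangent space
$\ker J$, and its two projections to $\EE^U$ are submersions. At each
point near $(p,q)$, the rows of $J$ satisfy a linear relation in which
every coefficient is nonzero.
\end{lem}

\begin{proof}
Since the pins are tame, their positions in $p$ and in $q$ generate the
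same field $\Ll$ over $\Kk$. Let $\ell,\ell':\EE^U\to\Rr^m$ list the
squared edge lengths, with the pins placed as in $p$ and as in $q$
respectively. Both maps are defined over $\Ll$. Both have maximum rank
$m-1$, attained at $p$ and at $q$ respectively.

The common value $z=\ell(p)=\ell'(q)$ has transcendence degree $m-1$ over
$\Ll$. Let $P$ be the irreducible polynomial over $\Ll$ that vanishes at
$z$. By genericity, $P\circ\ell$ and $P\circ\ell'$ vanish identically. The
vector $\nabla P(z)$ is nonzero and is a relation among the rows of both
differentials. As $C$ is a circuit, none of its entries is zero.

So $\ell$ and $\ell'$ are submersions, near $p$ and $q$, onto the same
smooth hypersurface germ $\{P=0\}$. Their fiber product is $\YY$, and
$\nabla P$ is the required relation.
\end{proof}

Call a point of this manifold \defterm{good} if it is a generic pair, all
vertices of $U$ are wild, and every $J_u$ has constant rank near it.
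Wildness is an open condition and the two projections are open maps. By
Baire's theorem, good points are therefore dense near $(p,q)$. Note that
$C$ is a circuit of every good pair.

At a good point, let $T_u$ be the set of points of $\EE\times\EE$ near
$X_u$ that are compatible with $X_v$ for all neighbors $v$ of $u$ in $C$.
This is a fiber of the map on $\YY$ that forgets $u$. The differential of
that map has kernel $\ker J_u$. Hence $T_u$ is an analytic manifold of
dimension $4-\rank J_u$, which we take to be connected.

\begin{prop}\label{degree}
Let $C$ be a circuit of a generic pair.
\begin{enumerate}
\item[(i)] Every free vertex has degree at least $4$.
\item[(ii)] At a good point, if the free vertex $u$ has degree $4$, then
$T_u$ is an arc. It is cut out near $X_u$ by any three of the four edges
at $u$.
\item[(iii)] At a good point, if $u$ and $v$ are adjacent free vertices of
degree $4$, then every point of $T_u$ is compatible with every point of
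$T_v$.
\end{enumerate}
\end{prop}

\begin{proof}
We work at a good point. The rows of $J_u$ satisfy a relation with no zero
coefficient. Any two of them are independent, because the normal at $p_u$
does not lie in the plane through $p_u$ and two other generic points. So
$u$ has at least three neighbors $a,b,c$.

Suppose that $\rank J_u=2$. Then $\dim T_u=2$, and Lemma~\ref{three} gives
$\iota\in\Gamma$ with $q=\iota p$ on $\{a,b,c\}$. Thus $q_u$ is
$\iota p_u$ or $\iota\sigma p_u$, where $\sigma$ is the reflection in the
plane of $p_a,p_b,p_c$. By genericity $\sigma p_u\notin\EE$. So $u$ is
tame, a contradiction. Hence $3\le\rank J_u\le\deg u-1$, which proves (i).
If $\deg u=4$, then $\rank J_u=3$ and any three rows are independent,
which proves (ii).

For (iii), move $u$ to a nearby point $X\in T_u$. We remain in $\YY$, so
$v$ still has an arc, and $X$ is compatible with each of its points. By
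(ii), this arc is cut out by the three edges at $v$ other than $uv$. Their
other ends have not moved, so the arc coincides with $T_v$ near $X_v$. The
claim follows by analyticity.
\end{proof}

\subsection{Bodies}

Let $(p,q)$ be any generic pair, with agreement graph $H$. Given a list
$v_1,\dots,v_s$ of distinct wild vertices, let $c_i$ be the number of
$H$-neighbors of $v_i$ that are tame or occur earlier in the list. Define
the \defterm{surplus} of the list to be $\sum_i(\min(c_i,3)-2)$.

\begin{lem}\label{surplus}
No list has positive surplus.
\end{lem}

\begin{proof}
For each $i$, select $\min(c_i,3)$ of the edges counted by $c_i$. If the
surplus is positive, we have selected more than $2s$ edges, and their rows
are supported on $2s$ of the wild columns. So they contain a circuit of
the pair. The last free vertex of this circuit in the list has degree at
most $3$, contradicting Proposition~\ref{degree}(i).
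\end{proof}

A \defterm{body} is a maximal clique of $H$ that has at least five
vertices, at least one of them wild. On a clique, $q=gp$ for some isometry
$g$ of $\Rr^3$, and any four of the vertices determine $g$. Hence two
distinct bodies share at most three vertices.

\begin{cor}\label{bodies}
\begin{enumerate}
\item[(i)] A body has five or six vertices, all of them wild.
\item[(ii)] If two bodies meet, then each has five vertices, they share
exactly one, and no third body meets their union.
\item[(iii)] No vertex of a six-vertex body is adjacent in $H$ to a tame
vertex, or to a vertex of another six-vertex body.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $j$ vertices of a body are tame or already listed, and append
its remaining $s\ge1$ vertices to the list. The surplus grows by at least
\begin{equation}\label{growth}
s-6,\qquad s-3,\qquad s-1,\qquad s
\end{equation}
when $j=0$, $j=1$, $j=2$, $j\ge3$ respectively. Since $j+s\ge5$, this is
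positive whenever $j\ge1$. Starting from the empty list, we obtain (i).

For (ii), list one body $Q$ and then the rest of the other body $Q'$. The
surplus is at least $|Q|-6+1$. So $|Q|=5$, and by symmetry $|Q'|=5$. The
second step must add exactly $1$, and as $j\le3$, this forces $j=1$. The
surplus is now $0$. A third body meeting $Q\cup Q'$ cannot lie inside
$Q\cup Q'$, since it shares at most one vertex with each of $Q$ and $Q'$.
Appending it would make the surplus positive.

For (iii), list the six-vertex body starting at the vertex in question. In
the second case, list the other body before it; the two are disjoint by
(ii). In both cases the surplus is at least $1$.
\end{proof}

\section{Arcs and quadrics}\label{sec-arcs}

Throughout this section, $C$ is a circuit of a generic pair, and $(p,q)$
is a good point. Call a free vertex \defterm{light} if it has degree $4$,
and \defterm{heavy} otherwise. Let $\pi$ be the number of edges of $C$
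that end at a pin. The degrees of the free vertices sum to $2m-\pi$, and
$m\le2|U|+1$. Therefore
\begin{equation}\label{budget}
\pi+\sum_{u\in U}(\deg u-4)\le2.
\end{equation}
In particular, there are at most two vertices that are heavy or pins.
Hence every free vertex has at least two light neighbors.

A \defterm{cluster} is a connected component $K$ of the subgraph of $C$
induced by the light vertices. Write $N[K]$ for the set of all vertices of
$C$, pins included, that have a neighbor in $K$. Then $K\subseteq N[K]$,
$|K|\ge3$ and $|N[K]|\ge5$.

\begin{thm}\label{cluster}
For every cluster $K$, the set $N[K]$ is a clique of $H(p,q)$.
\end{thm}

The proof occupies the rest of the section.

\subsection{Lifting to eight dimensions}

We begin with the classical device that turns distance conditions into
orthogonality. Write vectors of $\Rr^8$ as $(x_0,x,y,t)$ with
$x,y\in\Rr^3$, and consider the quadratic forms
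$$
F_0=|x|^2-|y|^2-x_0t,\qquad
F_1=x^TSx-x_0^2,\qquad
F_2=y^TSy-x_0^2.
$$
Let $\langle\ ,\ \rangle$ be the nondegenerate bilinear form of $F_0$. The
symbol $\perp$ always refers to this form. The \defterm{lift} of
$X=(x,y)\in\EE\times\EE$ is
$$
\hat X=(1,\,x,\,y,\,|x|^2-|y|^2).
$$
The lifts are exactly the common zeros of $F_0,F_1,F_2$ with $x_0=1$.
Since
$$
-2\langle\hat X,\hat X'\rangle=|x-x'|^2-|y-y'|^2,
$$
two points are compatible if and only if their lifts are orthogonal. For a
subspace $\Lambda\subseteq\Rr^8$, put
$W(\Lambda)=\{X\in\EE\times\EE:\hat X\in\Lambda\}$.

For a light vertex $u$, let $\Lambda_u$ be the span of the lifts of the
points of $T_u$. Let $\Sigma_u$ be the span of the $\hat X_v$ over the
four neighbors $v$ of $u$. Then $\Lambda_u\subseteq\Sigma_u^\perp$. By
Proposition~\ref{degree}(iii), $\Lambda_u\perp\Lambda_v$ whenever $u$ and
$v$ are adjacent light vertices.

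Four generic points of $\EE$ are affinely independent. So $\Sigma_u$ has
dimension $4$ and projects isomorphically onto the coordinates $(x_0,x)$,
and also onto $(x_0,y)$. The kernels of these two projections of $\Rr^8$
are orthogonal complements of each other. It follows that $\Sigma_u^\perp$
also projects isomorphically onto both. Thus
\begin{equation}\label{affine}
\text{on $T_u$, both $y$ and $|x|^2-|y|^2$ are affine functions of $x$,}
\end{equation}
and the affine map $x\mapsto y$ is invertible. As $\EE$ contains no line
segment, $\dim\Lambda_u$ is $3$ or $4$.

Let $\eta_u$ be the transcendence degree of the field generated over $\Kk$
by the ratios of the Pl\"ucker coordinates of $\Lambda_u$. This is the
number of parameters on which the arc depends.

\begin{lem}\label{eta}
Let $K$ be a cluster. For each $u\in K$ we have
$\dim W(\Lambda_u^\perp)\le1$. The number $\eta=\eta_u$ is the same for
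all $u\in K$, and
$$
\eta\ge|N[K]|\ge5.
$$
\end{lem}

\begin{proof}
Apply Lemma~\ref{three} to $X_u$ and two further points of $T_u$. By
\eqref{affine}, these have distinct first coordinates and distinct second
coordinates. Since $u$ is wild, we get $\dim W(\Lambda_u^\perp)\le1$.

Let $v\in K$ be adjacent to $u$. Then $T_v\subseteq W(\Lambda_u^\perp)$.
The Zariski closure of the analytic arc $T_v$ is irreducible, so it is a
component of the Zariski closure of $W(\Lambda_u^\perp)$. Hence
$\Lambda_v$ is defined over a finite extension of the field of definition
of $\Lambda_u$. As $K$ is connected, all the $\Lambda_u$ with $u\in K$ are
defined over one real field $\Ll$, and $\td\Ll=\eta_u$ for each $u$.

Every $w\in N[K]$ has $X_w\in W(\Lambda_u^\perp)$ for some $u\in K$. Now
apply Lemma~\ref{count}(i).
\end{proof}

It remains to bound $\eta$ from above.

\subsection{Plane arcs}

\begin{prop}\label{nonplanar}
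Every light vertex $u$ has $\dim\Lambda_u=4$.
\end{prop}

\begin{proof}
Suppose that $\dim\Lambda_u=3$, and let $K$ be the cluster of $u$. The two
projections of $T_u$ are arcs of ellipses $E=\EE\cap\Pi$ and
$E'=\EE\cap\Pi'$, for some planes $\Pi$ and $\Pi'$. By \eqref{affine}, we
can parametrize $T_u$ as
$$
x=c+a\cos\theta+b\sin\theta,\qquad y=c'+a'\cos\theta+b'\sin\theta,
$$
where $a,b$ are principal semi-axes of $E$. Again by \eqref{affine},
$|x|^2-|y|^2$ has no terms in $\cos2\theta$ or $\sin2\theta$. That is,
$$
a'\cdot b'=a\cdot b=0,\qquad |a'|^2-|b'|^2=|a|^2-|b|^2.
$$
So $a',b'$ are principal semi-axes of $E'$, and the two ellipses have the
same focal distance.

Suppose first that both are circles. The circular sections of $\EE$ lie in
two families of parallel planes. So $\Lambda_u$ depends on one parameter
for each plane and one for the phase, and $\eta\le3$. This contradicts
Lemma~\ref{eta}.

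Otherwise $\Pi$ and $\Pi'$ determine $\Lambda_u$ up to finitely many
choices. Parallel sections of $\EE$ are homothetic, and each size occurs
at most twice. Hence $\Pi$ and the direction of $\Pi'$ determine $\Pi'$ up
to finitely many choices, and $\eta\le3+2=5$.

If $F_0$ vanished on $\Lambda_u$, then $E'$ would be congruent to $E$. The
eccentricity of a section is a nonconstant algebraic function of its
direction. So the direction of $\Pi'$ would be confined to a curve, and we
would have $\eta\le4$. Therefore $F_0$ is nonzero on $\Lambda_u$. It
vanishes on an arc of a smooth conic in $\Pp(\Lambda_u)$, so it is
nondegenerate on $\Lambda_u$. Thus $\Lambda_u^\perp$ is a nondegenerate
space of dimension $5$.

Lemma~\ref{eta} now gives $|N[K]|=5$, so $K$ is a clique of $C$. Choose
two further vertices $v,w\in K$. Then $\Lambda_v$ and $\Lambda_w$ are
orthogonal subspaces of $\Lambda_u^\perp$, each of dimension at least $3$.
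A nondegenerate space of dimension $5$ has no such subspaces.
\end{proof}

\subsection{Space arcs}

\begin{proof}[Proof of Theorem~\ref{cluster}]
Let $u,v\in K$ be adjacent. By Proposition~\ref{nonplanar},
\begin{equation}\label{dual}
\Lambda_v=\Lambda_u^\perp=\Sigma_u,\qquad
\Lambda_u=\Lambda_v^\perp=\Sigma_v.
\end{equation}
We will show that $F_0$ vanishes on $\Lambda_u$. It then follows that
$\Lambda_u=\Lambda_v=\Sigma_u$. As $K$ is connected, a single totally
isotropic subspace contains $\hat X_w$ for all $w\in N[K]$, and this is
the assertion of the theorem.

\smallskip\noindent
{\sf Step 1: the forms $F_0,F_1,F_2$ are linearly dependent on
$\Lambda_u$.}
They all vanish on the Zariski closure of the lifted arc. This is an
irreducible nonplanar curve in $\Pp^3$, defined over $\Rr$. Suppose that
it lies on three independent quadrics. Its degree is at most $4$ by
B\'ezout's theorem. It is not $4$, since the curve would then be a
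complete intersection of two quadrics and would lie on only a pencil of
them. So the degree is $3$, and the curve has a real point with $x_0=0$.
But $F_1$ is positive definite on $\Lambda_u\cap\{x_0=0\}$, a
contradiction.

The same applies to $\Lambda_v$. Choose nontrivial real combinations
$$
\Phi=\alpha F_0+\beta F_1-\gamma F_2,\qquad
\Phi'=\alpha'F_0+\beta'F_1-\gamma'F_2
$$
that vanish on $\Lambda_u$ and on $\Lambda_v$ respectively.

\smallskip\noindent
{\sf Step 2: an operator preserving $\Lambda_u$.}
The self-adjoint operators that represent $F_1$ and $F_2$ with respect to
$\langle\ ,\ \rangle$ are
$$
\phi_1(x_0,x,y,t)=(0,Sx,0,2x_0),\qquad
\phi_2(x_0,x,y,t)=(0,0,-Sy,2x_0),
$$
and $\phi_1\phi_2=\phi_2\phi_1=0$. Put
$\phi=\alpha+\beta\phi_1-\gamma\phi_2$, and define $\phi'$ likewise. Since
$\Phi$ vanishes on $\Lambda_u$, we have
$\phi\Lambda_u\subseteq\Lambda_u^\perp=\Lambda_v$. Similarly
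$\phi'\Lambda_v\subseteq\Lambda_u$. So $R=\phi'\phi=\phi\phi'$ preserves
both subspaces. It is self-adjoint for each of $F_0,F_1,F_2$.

Set $s_0=0$, and define the polynomials
$$
f_1(z)=(\alpha+\beta z)(\alpha'+\beta'z),\qquad
f_2(z)=(\alpha+\gamma z)(\alpha'+\gamma'z).
$$
In the coordinates $(x_0,x)$ on $\Lambda_u$, the operator $R$ is
$\diag(f_1(s_0),\dots,f_1(s_3))$. In the coordinates $(x_0,y)$, it is
$\diag(f_2(s_0),\dots,f_2(s_3))$. In particular, these two lists agree up
to order.

Suppose that $f_1$ is constant. Then $f_2$ is the same constant. If this
constant is zero, then $\alpha=\beta=0$ or $\alpha'=\beta'=0$. This makes
$F_2$ vanish on $\Lambda_u$ or on $\Lambda_v$, which is impossible because
both project onto the coordinates $(x_0,y)$. So the constant is nonzero,
and $\beta=\gamma=0$. Hence $F_0$ vanishes on $\Lambda_u$, as required.

It remains to rule out a nonconstant $f_1$. Such a polynomial takes each
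value at most twice. So the pairs $i<j$ with $f_1(s_i)=f_1(s_j)$ form a
matching on $\{0,1,2,3\}$.

\smallskip\noindent
{\sf Step 3: the matching has at most one pair.}
Distinct eigenspaces of $R$ are orthogonal for each of the three forms. So
the restrictions of $F_0,F_1,F_2$ to $\Lambda_u$ lie in
$$
\QQ=\operatorname{span}\{x_ix_j:\ 0\le i\le j\le3,\ f_1(s_i)=f_1(s_j)\},
$$
which has dimension at most $5$. Setting $x_0=1$ and restricting to $\EE$
kills $F_1$. It leaves a space of functions on $\EE$, defined over $\Kk$,
of dimension at most $4$. No nonzero function in such a space vanishes at
four generic points.

By \eqref{dual}, $\Lambda_u$ contains the lifts belonging to the four
neighbors of $v$, and $F_0$ and $F_2$ vanish on these. Therefore $F_0$ and
$F_2$ vanish at the vector of $\Lambda_u$ lying over $(1,x)$, for every
$x\in\EE$. Hence $W(\Lambda_v^\perp)=W(\Lambda_u)$ has dimension $2$,
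contradicting Lemma~\ref{eta}.

\smallskip\noindent
{\sf Step 4: the matching has two pairs.}
Then $f_1$ is quadratic, and the two matched pairs of numbers $s_i$ have
the same sum. So the pairs are $\{0,3\}$ and $\{1,2\}$, and the roots of
$f_1$ sum to $s_3$. (This case occurs only if $s_3=s_1+s_2$.) The same
reasoning applies to $f_2$. Since $f_1(0)=f_2(0)$, the two polynomials
agree at all four $s_i$, and so $f_1=f_2$. In particular
$\beta\beta'=\gamma\gamma'\ne0$.

The roots $-\alpha/\beta$ and $-\alpha'/\beta'$ are not both zero.
Exchanging $u$ and $v$ if necessary and rescaling $\Phi$, we may assume
that $\alpha\ne0$ and $\beta=1$. The number $-\alpha/\gamma$ is a root of
$f_1$, so it equals $-\alpha$ or $s_3+\alpha$. Thus
$\gamma\in\Kk(\alpha)$.

Comparing the two diagonal forms of $R$, we find that on $\Lambda_u$
$$
(y_1,y_2)^T=L\,(x_1,x_2)^T,\qquad y_3=l\,x_3+b\,x_0,
$$
for some $L\in GL_2(\Rr)$ and $l,b\in\Rr$. The identity $\Phi=0$ on
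$\Lambda_u$ reads
$$
\alpha x_0t=x^T(\alpha+S)x-y^T(\alpha+\gamma S)y-(1-\gamma)x_0^2 .
$$
It determines $t$, so $\Lambda_u$ is defined over $\Kk(\alpha,L,l,b)$.
With $S_0=\diag(s_1,s_2)$, it also gives
$$
L^T(\alpha+\gamma S_0)L=\alpha+S_0,\qquad
l^2(\alpha+\gamma s_3)=\alpha+s_3.
$$
The stabilizer in $GL_2$ of a binary quadratic form has dimension $1$ if
the form is nondegenerate, and dimension $2$ if it has rank one. The form
$\alpha+S_0$ is nonzero, since $s_1\ne s_2$.

We now count the parameters contributed by $\alpha$, $L$, $l$ and $b$, in
that order. If $\alpha\notin\{-s_1,-s_2,-s_3\}$, then
$\eta\le1+1+0+1=3$. Otherwise $\eta\le0+2+1+1=4$. Both bounds contradict
Lemma~\ref{eta}.
\end{proof}

\section{The Cellule Theorem and its consequences}\label{sec-cellule}

\subsection{Proof of the Cellule Theorem}

The ten distances among five points of $\Rr^3$ satisfy the Cayley--Menger
relation. So $K_5$ is dependent, and no circuit contains it properly.

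\begin{proof}[Proof of Theorem~\ref{cellule}]
Good points are dense near $(p,q)$, and congruence is a closed condition.
So we may assume that $(p,q)$ is good. The free vertices of $C$ induce a
connected graph, since otherwise the matrix of $C$ would be block
diagonal. By Theorem~\ref{cluster}, each cluster $K$ has $N[K]$ inside a
body $Q_K$. By Corollary~\ref{bodies}(i), no pin is adjacent to a light
vertex. It suffices to show that there is only one cluster and that there
are no pins.

If no vertex is heavy, both claims follow at once. So assume that there is
a heavy vertex; by \eqref{budget} there are at most two. Then every $N[K]$
contains a heavy vertex, and $C$ contains no $K_5$. If $|N[K]|=5$, then
each vertex of $K$ is adjacent to all other vertices of $N[K]$. Hence
\begin{equation}\label{five}
\text{if $|N[K]|=5$, then $N[K]$ contains two heavy vertices.}
\end{equation}

Suppose that $K$ and $K'$ are distinct clusters. Then $Q_K\ne Q_{K'}$,
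since $N[K]\cup N[K']$ has at least $3+3+1$ vertices. If these two bodies
met, then by Corollary~\ref{bodies}(ii) they would have five vertices each
and share exactly one, contradicting \eqref{five}. So they are disjoint.
Each then contains exactly one heavy vertex, and has six vertices by
\eqref{five}. The same argument leaves no room for a third cluster. By
connectivity, the two heavy vertices are adjacent. This contradicts
Corollary~\ref{bodies}(iii).

So there is one cluster $K$, and $U=N[K]$. A pin would be adjacent to a
heavy vertex, which by \eqref{budget} would be the only heavy vertex. Then
$|U|=6$ by \eqref{five}, and Corollary~\ref{bodies}(iii) is again
contradicted.
\end{proof}

We will apply the theorem through the following observation.

\begin{rmk}\label{restrict}
Let $(p,q)$ be a generic stereo pair of $G$. Suppose that an edge $e$ has
a wild end and lies in a circuit $C$ of $G$. The linear relation among the
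rows of $C$ persists when the tame columns are deleted. So $e$ lies in a
circuit $C'\subseteq C$ of the pair. By the Cellule Theorem, $C'$ has no
pins. It is therefore dependent in the ordinary sense, and $C'=C$. Thus
the vertices of $C$ lie in a body.
\end{rmk}

\subsection{Independence}

\begin{cor}\label{independence}
A graph is independent on $\EE$ if and only if it is sparse and contains
no $K_5$.
\end{cor}

\begin{proof}
Both conditions are clearly necessary. Conversely, let $C$ be a circuit
with $n$ vertices and at most $2n$ edges. We must show that $C=K_5$.

Fix a generic $p$. The nearby equivalent configurations form a connected
analytic manifold of positive dimension. A polynomial over $\Kk$ that is
nonzero on $\EE^V$ is nonzero at $p$, so its zeros are nowhere dense in
this manifold. By Baire's theorem, the manifold contains a generic $q$
that is not algebraic over $\Kk(p)$.

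Some vertex is then wild, so by Remark~\ref{restrict} we have $q=gp$ for
an isometry $g\notin\Gamma$. Each $p_v$ lies on the curve
$\EE\cap g^{-1}\EE$, and therefore
$$
2n<\td\Kk(p,q)\le6+n.
$$
So $n=5$, and $C=K_5$ by Proposition~\ref{degree}(i).
\end{proof}

\subsection{Global rigidity}

\begin{proof}[Proof of Theorem~\ref{main}]
{\sf (ii)~$\Leftrightarrow$~(iii):}
This is immediate from Corollary~\ref{independence}.

\smallskip\noindent
{\sf (ii)~$\Rightarrow$~(i):}
Let $q$ be equivalent to $p$. Since $G$ is rigid, the edge lengths have
transcendence degree $2n$, so $q$ is generic too. Since $G$ is redundantly
rigid, every edge lies in a circuit of $G$.

Suppose that some vertex is wild. By Remark~\ref{restrict}, every edge
with a wild end lies in a body, so both of its ends are wild. As $G$ is
connected, all vertices are wild and every edge lies in a body. Because
$n\ge7$, there are two bodies that meet and that each contain a circuit of
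$G$. By Corollary~\ref{bodies}(ii) and connectivity, they have five
vertices each, share one vertex, and contain all the edges of $G$. A
circuit on five vertices is $K_5$. Hence $G=\KK$, which was excluded.

So $q_v=\iota_vp_v$ with $\iota_v\in\Gamma$, for every $v$. For an edge
$uv$, equation \eqref{equiv} becomes
$p_u\cdot(p_v-\iota_u\iota_vp_v)=0$. By genericity $\iota_u=\iota_v$. As
$G$ is connected, $q\in\Gamma p$.

\smallskip\noindent
{\sf (i)~$\Rightarrow$~(ii):}
The graph $\KK$ is excluded by Proposition~\ref{exception} below. The
other conditions are \cite[Proposition~8.1 and Theorem~8.2]{JMN}, where
the $s_i$ are rational. We recall the argument, which is Hendrickson's, so
as to cover all $s_i$.

By Lemma~\ref{count}(ii), the only configurations on $\EE$ congruent to
$p$ are those in $\Gamma p$. If $G$ is disconnected, then reflecting one
component gives an equivalent configuration outside $\Gamma p$. If $G$ is
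not rigid, then there are infinitely many equivalent configurations.

Finally, suppose that $G$ is rigid and $G-e$ is not. Choose $2n-1$
independent edges of $G-e$. Their squared lengths at $p$ are algebraically
independent, so they form a regular value. The component of the fiber
through $p$ is therefore an analytic circle $\ZZ$. All edge lengths of
$G-e$ are constant on $\ZZ$ near $p$, and hence on all of $\ZZ$.

A configuration fixed by a nontrivial element of $\Gamma$ lies in a
coordinate plane, so it has transcendence degree at most $n<2n-1$. Thus
the stabilizer of $\ZZ$ in $\Gamma$ acts freely, and the quotient is again
a circle. On this circle the length of $e$ has nonzero derivative at $p$,
so it takes the same value at a second point. That point gives an
equivalent configuration outside $\Gamma p$.
\end{proof}

\begin{rmk}
For $n\ge7$, global rigidity on $\EE$ is thus a generic property, and it
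does not depend on the axes. Sparsity is a bipartite matching condition,
and copies of $K_5$ can be found by exhaustive search. So
Corollary~\ref{independence} and the greedy algorithm compute ranks, and
decide condition (ii), in polynomial time.
\end{rmk}

\section{Examples: the exceptional graph and minimum degree}
\label{sec-examples}

We first treat the exceptional graph. Its two bodies can each slide on
$\EE$ with one degree of freedom, and a parity argument shows that they
fit together in a second way.

\begin{prop}\label{exception}
The graph $\KK$ is connected and redundantly rigid. No generic framework
$(\KK,p)$ on $\EE$ is globally rigid.
\end{prop}

\begin{proof}
Deleting any one edge from each copy of $K_5$ leaves a sparse graph with
$18$ edges, nine vertices and no $K_5$. By Corollary~\ref{independence},
$\KK$ is redundantly rigid.

Let $Q_1,Q_2$ be the vertex sets of the two copies, and let $c$ be their
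common vertex. Let $\ZZ_i\subseteq\EE^{Q_i}$ consist of the images of
$p|_{Q_i}$ under orientation-preserving isometries of $\Rr^3$. The graph
$K_5-e$ is independent. So its configurations on $\EE$ that are equivalent
to $p|_{Q_i}$ form the fiber over a regular value, which is a compact
$1$-manifold. The set $\ZZ_i$ is open and closed in this fiber, being
singled out by the orientations of the two tetrahedra in $K_5-e$. Hence
$\ZZ_i$ is a compact $1$-manifold.

The subgroup $\Gamma^+$ of rotations in $\Gamma$ acts freely on $\ZZ_i$.
The quotient $\EE/\Gamma^+$ is a topological sphere. Recording the
position of $c$ gives two maps
$$
\ZZ_1/\Gamma^+\longrightarrow\EE/\Gamma^+\longleftarrow\ZZ_2/\Gamma^+.
$$
A coincidence of these maps comes from isometries $g_1,g_2$ with
$g_1p_c=g_2p_c$. Together these define a configuration $q$ equivalent to
$p$. As $\KK$ is rigid, $q$ is generic. So $q_c$ has trivial stabilizer in
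$\Gamma^+$. Moreover the two curves cross transversally at $q_c$, since
otherwise the rigidity matrix at $q$ would have a nonzero kernel.

Closed curves on a sphere have even intersection number. So there is a
coincidence other than the one given by $g_1=g_2=1$. If it had $g_1=g_2$,
then this isometry would lie in $\Gamma^+$ by Lemma~\ref{count}(ii), and
the coincidence would not be new. Hence $g_1\ne g_2$. A congruence from
$p$ to $q$ would have to equal both $g_1$ and $g_2$, so there is none.
\end{proof}

\begin{ex}[Circuits]
By Corollary~\ref{independence}, a circuit with $n\ge7$ vertices has
$2n+1$ edges. It is connected and redundantly rigid, and it is not $\KK$.
So it is generically globally rigid. This includes circuits with a cut
vertex or a bridge, such as two octahedra joined by one edge. In the plane
and on the cylinder, a cut vertex always destroys global rigidity.
\end{ex}

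In fact a degree condition alone is enough.

\begin{cor}\label{mindegree}
Let $G$ be a connected graph with at least seven vertices and minimum
degree at least $5$. Then every generic framework $(G,p)$ on $\EE$ is
globally rigid.
\end{cor}

\begin{proof}
Suppose that some $G-e$ is not rigid, and let $I$ be a maximal independent
subset of its edges. Call a vertex set $T$ \emph{tight} if it spans $2|T|$
edges of $I$. Unions of tight sets are tight, so there is a largest tight
set $T$, possibly empty. The set $B=V\setminus T$ is nonempty, and at most
$2|B|-1$ edges of $I$ meet it.

By Corollary~\ref{independence}, every other edge of $G-e$ meeting $B$
completes a copy of $K_5$ whose remaining nine edges are in $I$. Such a
copy is disjoint from $T$. Indeed, if it had $j\in\{1,2,3,4\}$ vertices in
$T$, then it would add at least $9-\binom j2>2(5-j)$ edges of $I$ to those
spanned by $T$, violating sparsity. Two such copies are also disjoint. If
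they shared $j\in\{1,2,3,4\}$ vertices, then their union would span at
least $18-\binom j2\ge2(10-j)$ edges of $I$, and so would be tight.

Hence at most $2|B|-1+|B|/5$ edges of $G-e$ meet $B$. The degree condition
gives at least $5|B|/2-1$ such edges, a contradiction. So $G$ is
redundantly rigid, and Theorem~\ref{main} applies.
\end{proof}

The bound $5$ is sharp, because a $4$-regular graph has too few edges to
be redundantly rigid.

\section{Open problems}

We close with three questions that our arguments do not answer.

The proofs in Section~\ref{sec-arcs} use the equation of $\EE$, and also
the fact that $\EE$ contains no real lines or twisted cubics. We have not
proved Theorem~\ref{cluster} for other surfaces.

\begin{problem}
Does the implication (ii)~$\Rightarrow$~(i) of Theorem~\ref{main} hold on
every irreducible algebraic surface with a finite symmetry group?
\end{problem}

Proposition~\ref{exception} relies on $\EE/\Gamma^+$ being a sphere. On a
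surface of higher genus, two closed curves can cross exactly once.

\begin{problem}
Is there a compact surface with a finite symmetry group on which some
generic frameworks $(\KK,p)$ are globally rigid and others are not?
\end{problem}

Finally, the Cellule Theorem applies to any generic stereo pair, and so it
carries information about graphs that are not globally rigid.

\begin{problem}
For an arbitrary graph $G$, characterize the pairs of vertices whose
distance is determined by the edge lengths in every generic framework on
$\EE$.
\end{problem}

\end{document}
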